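\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sign}{\operatorname{sign}}

\title[The local converse theorem for archimedean $\GL(n)$]
{A short proof of the local converse theorem for archimedean $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Adrian and Takeda that a generic
representation of $\GL_n(\R)$ or $\GL_n(\C)$ is determined by its gamma
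factors twisted by characters. The proof shows that two gamma factors
suffice over $\C$, and that the untwisted one suffices over $\R$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a local field of characteristic $0$. The local converse problem
asks which twisted gamma factors are needed to identify an irreducible generic
representation of $\GL_n(F)$. For non-archimedean $F$, Henniart
(\cite{Henniart}) showed that twists by $\GL_t(F)$ with $t\leq n-1$ are enough.
The bound was eventually lowered to $[\frac n2]$, as Jacquet had predicted, by
Chai (\cite{Chai}) and by Jacquet and Liu (\cite{Jacquet-Liu}). For archimedean
$F$, Adrian and Takeda (\cite{AT}) showed that the twists by all unitary
characters are enough.

The purpose of this paper is to give a simpler proof of their theorem, which
we obtain in the following stronger form.

\begin{Thm*}
Let $F=\C$ or $\R$, and let $\pi$ and $\pi'$ be irreducible admissible generic
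representations of $\GL_n(F)$. Suppose that
\[
\gamma(s,\pi\otimes\chi,\psi)=\gamma(s,\pi'\otimes\chi,\psi)
\]
for $\chi=1$ and, if $F=\C$, also for $\chi(z)=z/|z|$. Then $\pi$ and $\pi'$
are infinitesimally equivalent.
\end{Thm*}

As in \cite{AT}, the gamma factors are those of the Langlands parameters. The
proof in \cite{AT} uses the fact that a generic representation equals its
standard module, turns this into inequalities by the irreducibility criteria
of Speh and Speh--Vogan, and then matches the two parameters through a series
of inductions on extremal poles. We need none of these steps, because we do not
try to recover the parameter of $\pi$. We only use that $\pi$ is the unique
generic constituent of some principal series. Write the inducing characters as
$x\mapsto x^{a_i-b_i}|x|_F^{b_i}$. The gamma factor of such a character is
essentially a function of $s+a_i$ times a function of $s+b_i$, so one can read
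off the two multisets $\{a_i\}$ and $\{b_i\}$. One cannot read off how they are
paired, but this does not matter: exchanging two of the $b_i$ is an operation
inside $\GL_2$, and it does not change the generic constituent.

This plan is modeled on the $p$-adic theory, where a generic representation is
determined by its supercuspidal support (see, for instance,
\cite[\S3]{Matringe}). The two multisets are also known invariants. Over $\C$
they form the infinitesimal character, and over $\R$ they form Vogan's
refinement of it. Li (\cite[Proposition 6.4, Corollary 8.1]{Li}) has shown, by
means of the geometry of Adams, Barbasch and Vogan, that this refinement
classifies the blocks of $\GL_n(\R)$ and determines the gamma factors.
Proposition \ref{P:exchange} below is an elementary counterpart of the
open orbit argument in the proof of \cite[Theorem 5.2]{Li}. Comparing zeros and
poles is, of course, also the starting point of \cite{AT}. No result of
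\cite{AT} or \cite{Li} is used here.

\quad

\begin{center}{\bf Notations}\end{center}

From now on $F=\R$ or $\C$, with $|x|_\R=|x|$ and $|z|_\C=z\bar z$.
Representations are admissible, of finite length, and taken up to
infinitesimal equivalence. A \emph{constituent} is an irreducible subquotient.
An irreducible representation is \emph{generic} if its Casselman--Wallach
globalization has a nonzero continuous Whittaker functional. We write
$\delta_1\times\cdots\times\delta_k$ for normalized parabolic induction; it is
exact in each factor and can be done in stages.

Characters need not be unitary. For $a,b\in\C$ with $a-b\in\Z$, put
\[
\chi_{a,b}(x)=x^{a-b}|x|_F^{b}=
\begin{cases}
x^a\bar x^{\,b}&\text{if $F=\C$},\\
|x|^a\sign(x)^{a-b}&\text{if $F=\R$}.
\end{cases}
\]
Every character of $F^\times$ has this form, and
$\chi_{a,b}\chi_{c,d}=\chi_{a+c,b+d}$. If $F=\R$, only the class of $b$ modulo
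$2\Z$ matters.

For meromorphic functions of $s$, we write $f\doteq g$ if $f/g$ has neither
zeros nor poles. Epsilon factors and exponentials are invisible to $\doteq$,
and so is the choice of the nontrivial additive character $\psi$, which we
therefore omit. We use the identities
\[
\Gamma(s+1)=s\Gamma(s),\qquad
\Gamma(s)\Gamma(1-s)\doteq\frac1{\sin\pi s},\qquad
\Gamma\Big(\frac s2\Big)\Gamma\Big(\frac{s+1}2\Big)\doteq\Gamma(s).
\]

\section{Generic constituents}

\subsection{Standard facts}
We first recall the composition series for $\GL_2(F)$ from
\cite[Theorems 5.11 and 6.2]{Jacquet-Langlands}. Let $\mu$ and $\nu$ be
characters of $F^\times$.
\begin{enumerate}
\item[(A)] $\mu\times\nu$ and $\nu\times\mu$ have the same constituents.
\item[(B)] Let $F=\C$ and $\mu\nu^{-1}(z)=z^p\bar z^{\,q}$ with
$p,q\in\Z^{>0}$. Let $\mu',\nu'$ be the characters with $\mu'\nu'=\mu\nu$ and
$\mu'\nu'^{-1}(z)=z^p\bar z^{\,-q}$. Then $\mu'\times\nu'$ is irreducible and
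is a constituent of $\mu\times\nu$.
\item[(C)] Let $F=\R$ and $\mu\nu^{-1}(x)=x^p\sign(x)$ with $p\in\Z^{>0}$. Then
$\mu\times\nu$ has a unique infinite-dimensional constituent $\sigma(\mu,\nu)$,
called a \emph{discrete series}, and
$\sigma(\mu,\nu)=\sigma(\mu\sign,\nu\sign)$.
\end{enumerate}
The only property of genericity that we need is the following.
\begin{enumerate}
\item[(D)] If each $\delta_j$ is a character of $F^\times$ or (for $F=\R$) a
discrete series, then $\delta_1\times\cdots\times\delta_k$ has exactly one
generic constituent.
\end{enumerate}
Indeed, the space of Whittaker functionals of this representation has
dimension one (\cite[Chapter 15]{Wallach}; see also \cite[\S2]{Jacquet}), and
taking Whittaker functionals is an exact functor (\cite[\S8]{CHM}).

\subsection{Exchanging exponents}
For $\ba=(a_i)$ and $\bb=(b_i)$ in $\C^n$ with $\ba-\bb\in\Z^n$, let
$\pi(\ba,\bb)$ be the generic constituent of
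\[
I(\ba,\bb)=\chi_{a_1,b_1}\times\cdots\times\chi_{a_n,b_n}.
\]
By (A) and induction in stages, it does not depend on the order of the $n$
characters. In fact $\ba$ and $\bb$ may be permuted separately.

\begin{Prop}\label{P:exchange}
Let $\ba-\bb$ and $\ba'-\bb'$ be in $\Z^n$. If $\ba'$ is a permutation of $\ba$
and $\bb'$ is a permutation of $\bb$, then $\pi(\ba,\bb)=\pi(\ba',\bb')$.
\end{Prop}

\begin{proof}
After reordering the characters, we have $\ba'=\ba$. Then
$b_i'\equiv a_i\equiv b_i$ modulo $\Z$ for all $i$, so $\bb'$ is obtained from
$\bb$ by successive transpositions of entries that are congruent modulo $\Z$.
It suffices to treat one such transposition. Reordering again, we may assume
that it exchanges $b_1$ and $b_2$, and that the integer $p=a_1-a_2$ is $\geq0$.
By the symmetry between $\bb$ and $\bb'$, we may also assume that the integer
$q=b_1-b_2$ is $\geq0$. Put
\[
\mu=\chi_{a_1,b_1},\quad\nu=\chi_{a_2,b_2},\qquad
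\mu'=\chi_{a_1,b_2},\quad\nu'=\chi_{a_2,b_1},
\]
so that $\mu\nu=\mu'\nu'$, $\mu\nu^{-1}=\chi_{p,q}$ and
$\mu'\nu'^{-1}=\chi_{p,-q}$.

If $pq=0$, or if $F=\R$ and $q$ is even, the two pairs agree up to order and we
are done. Otherwise $\mu\times\nu$ and $\mu'\times\nu'$ have a common
constituent $\tau$. For $F=\C$ it is $\mu'\times\nu'$, by (B). For $F=\R$ it is
$\sigma(\mu,\nu)$, by (C), because for odd $q$ we have
$\chi_{p,q}(x)=x^p\sign(x)$ and $(\mu',\nu')=(\mu\sign,\nu\sign)$. Hence
\[
\tau\times\chi_{a_3,b_3}\times\cdots\times\chi_{a_n,b_n}
\]
is a subquotient of both $I(\ba,\bb)$ and $I(\ba,\bb')$. By (D) it has a
generic constituent, which must equal both $\pi(\ba,\bb)$ and $\pi(\ba,\bb')$.
\end{proof}

\section{Complex case}

Here $F=\C$. For the local factors and the Langlands correspondence over both
fields, we refer to \cite{Knapp}.

\subsection{Local factors}
We have
\begin{equation}\label{E:character_C}
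\gamma(s,\chi_{a,b})\doteq\frac{\Gamma(1-s-b)}{\Gamma(s+a)}.
\end{equation}
For $a-b\geq0$ this is the definition. For $a-b<0$ the definition has $a$ and
$b$ interchanged, which by the reflection formula changes the right-hand side
at most by a sign.

\subsection{Local Langlands correspondence for $\GL_n(\C)$}
The parameter of an irreducible representation $\pi$ of $\GL_n(\C)$ is a sum
$\chi_{a_1,b_1}\oplus\cdots\oplus\chi_{a_n,b_n}$. The representation $\pi$ is a
constituent of $I(\ba,\bb)$, and
$\gamma(s,\pi\otimes\chi)=\prod_i\gamma(s,\chi_{a_i,b_i}\chi)$. In particular,
if $\pi$ is generic then $\pi=\pi(\ba,\bb)$.

\subsection{Local converse theorem for $\GL_n(\C)$}
Let $\eta(z)=z/|z|$, so that $\eta=\chi_{\frac12,-\frac12}$.

\begin{Thm}
Let $\pi,\pi'$ be irreducible generic representations of $\GL_n(\C)$ with
$\gamma(s,\pi)\doteq\gamma(s,\pi')$ and
$\gamma(s,\pi\otimes\eta)\doteq\gamma(s,\pi'\otimes\eta)$. Then $\pi=\pi'$.
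\end{Thm}

\begin{proof}
Write $\pi=\pi(\ba,\bb)$ and $\pi'=\pi(\ba',\bb')$ as above. By
\eqref{E:character_C},
\[
\frac{\gamma(s,\pi)}{\gamma(s+\frac12,\pi\otimes\eta)}
\doteq\prod_{i=1}^n(s+a_i),\qquad
\frac{\gamma(s-\frac12,\pi\otimes\eta)}{\gamma(s,\pi)}
\doteq\prod_{i=1}^n(1-s-b_i),
\]
and likewise for $\pi'$. Comparing zeros, we see that $\ba'$ is a permutation
of $\ba$ and $\bb'$ is a permutation of $\bb$. Now apply Proposition
\ref{P:exchange}.
\end{proof}

The twist cannot be dropped, since $\gamma(s,\eta)=\gamma(s,\eta^{-1})$.

\section{Real case}

Here $F=\R$.

\subsection{Local factors}
Let $\ep\in\{0,1\}$ be congruent to $a-b$ modulo $2$. Then
\begin{equation}\label{E:character_R}
\gamma(s,\chi_{a,b})^{-1}
\doteq\frac{\Gamma\big(\frac{s+a+\ep}2\big)}{\Gamma\big(\frac{1-s-a+\ep}2\big)}
\doteq\Gamma(s+a)\cos\frac{\pi(s+b)}2.
\end{equation}
The first relation is the definition. For the second, multiply the numerator
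and the denominator by $\Gamma\big(\frac{1+s+a-\ep}2\big)$, apply the
duplication formula to the former and the reflection formula to the latter,
and note that $a-\ep\equiv b$ modulo $2\Z$.

\subsection{Local Langlands correspondence for $\GL_n(\R)$}
Let $\pi$ be an irreducible representation of $\GL_n(\R)$, and write its
parameter as a sum $\varphi_1\oplus\cdots\oplus\varphi_k$ of irreducible
representations of the Weil group $W_\R$. Let $\delta_j$ correspond to
$\varphi_j$. Then $\pi$ is a constituent of
$\delta_1\times\cdots\times\delta_k$, and
$\gamma(s,\pi)=\prod_j\gamma(s,\delta_j)$. Either $\delta_j$ is a character, or
$\varphi_j=\Ind_{\C^\times}^{W_\R}(z^a\bar z^{\,b})$ with $a-b\in\Z^{>0}$ and
$\delta_j=\sigma(\chi_{a,b+1},\chi_{b,b})$. In the second case,
\begin{align*}
\gamma(s,\delta_j)^{-1}\doteq\frac{\Gamma(s+a)}{\Gamma(1-s-b)}
&\doteq\Gamma(s+a)\Gamma(s+b)\sin\pi(s+b)\\
&\doteq\gamma(s,\chi_{a,b+1})^{-1}\gamma(s,\chi_{b,b})^{-1}
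\end{align*}
by the definition, the reflection formula and \eqref{E:character_R}.
Replacing each such $\delta_j$ by $\chi_{a,b+1}\times\chi_{b,b}$, we obtain a
principal series $I(\ba,\bb)$ which has $\pi$ as a constituent and satisfies
\begin{equation}\label{E:gamma_R}
\gamma(s,\pi)^{-1}\doteq\prod_{i=1}^n\Gamma(s+a_i)\cos\frac{\pi(s+b_i)}2.
\end{equation}
Again, if $\pi$ is generic then $\pi=\pi(\ba,\bb)$.

\subsection{Local converse theorem for $\GL_n(\R)$}
No twist is needed in this case.

\begin{Thm}
Let $\pi,\pi'$ be irreducible generic representations of $\GL_n(\R)$ with
$\gamma(s,\pi)\doteq\gamma(s,\pi')$. Then $\pi=\pi'$.
\end{Thm}

\begin{proof}
Write $\pi=\pi(\ba,\bb)$ and $\pi'=\pi(\ba',\bb')$ as above. The functions
$\Gamma(s+a_i)$ have neither zeros nor poles when the real part of $s$ is
large. So for $c\in\C$ and every large integer $m$, the order of vanishing of
\eqref{E:gamma_R} at $s=2m+1-c$ is the number of $i$ with $b_i\in c+2\Z$. The
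same holds for $\pi'$. Since we are free to change each $b_i'$ by an even
integer, we may therefore assume that $\bb'$ is a permutation of $\bb$.

The cosines now cancel and leave
$\prod_i\Gamma(s+a_i)\doteq\prod_i\Gamma(s+a_i')$. Dividing this relation at
$s+1$ by the same relation at $s$, we get
$\prod_i(s+a_i)\doteq\prod_i(s+a_i')$. Thus $\ba'$ is a permutation of $\ba$,
and Proposition \ref{P:exchange} applies.
\end{proof}

This completes the proof of the theorem in the introduction.

\begin{Rmk}
Adrian and Takeda ask in \cite[\S1]{AT} for a proof that uses Rankin--Selberg
theory in place of the Galois side. Over either field, the Langlands
correspondence served above only to place $\pi$ in a principal series whose
characters compute its gamma factors. If these factors are defined by the
Rankin--Selberg functional equation, that can be done directly. By Casselman's
subrepresentation theorem for the contragredient, a generic $\pi$ is a quotient
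of some $I(\ba,\bb)$. Its Whittaker functional pulls back to that of
$I(\ba,\bb)$, so the two have the same Whittaker functions. The functional
equation for principal series (\cite[Theorem 2.1]{Jacquet}) then gives
$\gamma(s,\pi\otimes\chi)\doteq\prod_i\gamma(s,\chi_{a_i,b_i}\chi)$, and the
rest of the proof is unchanged.
\end{Rmk}

\end{document}
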